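\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divg}{\operatorname{div}_g}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks[2]
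\title{Einstein contact metrics with critical torsion energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A contact metric structure carries two natural energies: the squared $L^2$-norms of the Nijenhuis tensor of its almost CR structure and of the tensor $h$. We prove that a compact Einstein contact metric manifold of dimension at least $5$ is Sasakian as soon as its metric is a critical point of a nontrivial nonnegative combination of these energies. The K-contact and the CR-integrable cases, known before, are those in which one of the two energies is zero. In dimension $5$ the result extends to combinations of arbitrary sign and to harmonic structures. In every odd dimension at least $7$ we construct noncompact Einstein solutions of the critical point equation which are neither K-contact nor CR-integrable.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

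Two tensors separate a contact metric structure $(\phi,\xi,\eta,g)$ from a Sasakian one. The first is $h=\frac12\Lie_\xi\phi$, which is zero exactly for K-contact structures. The second is the Nijenhuis tensor $N$ of the almost CR structure, which is zero exactly in the CR-integrable case. Apostolov, Dr\u aghici and Moroianu \cite{ADM} asked whether both vanish on every compact Einstein contact metric manifold of dimension at least $5$. This is the contact counterpart of the Goldberg conjecture. The answer is affirmative if $h=0$, by a theorem of Boyer and Galicki \cite{BG}, and if $N=0$, by a recent theorem of Cappelletti-Montano \cite{CM}.

Each of these theorems assumes that one of the two tensors vanishes. Here we assume this of neither. On a compact contact manifold $(M,\eta)$, consider the functionals
\begin{equation}\label{eq:energy}
 \FF_{c_1,c_2}(g)=\int_M\bigl(c_1\norm N^2+c_2\norm h^2\bigr)\,\dd\mathrm{vol}_g
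\end{equation}
on the space of all metrics associated with the fixed form $\eta$. The functional $\FF_{0,1}$ is the energy of Chern and Hamilton \cite{CH}, studied in every dimension by Tanno \cite{Tanno}. The functional $\FF_{1,0}$ is the contact version of the Nijenhuis energy of Blair and Ianus \cite{BI}. Our main result replaces vanishing by criticality.

\begin{theorem}\label{thm:main}
Let $(M^{2n+1},\phi,\xi,\eta,g)$, $n\ge2$, be a compact Einstein contact metric manifold. If $g$ is a critical point of $\FF_{c_1,c_2}$ for some constants $c_1,c_2\ge0$, not both zero, then the structure is Sasakian.
\end{theorem}

No assumption is made on the sign of the Einstein constant. K-contact metrics are absolute minima of $\FF_{0,1}$, and CR-integrable ones are absolute minima of $\FF_{1,0}$, so the statement contains both earlier theorems. What we prove is that $h=0$; the theorem of \cite{BG} then gives the conclusion.

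We normalize by $\dd\eta(X,Y)=2g(X,\phi Y)$. For an Einstein metric, the Euler--Lagrange equation of \eqref{eq:energy} reduces to
\begin{equation}\label{eq:mu}
 \nabla_\xi h=\mu\,h\phi
\end{equation}
with $\mu$ constant. The condition $c_1,c_2\ge0$ corresponds to $\mu\le-2(n-1)$ or $\mu\ge2$. Most of the proof is contained in the following local result.

\begin{theorem}\label{thm:local}
Let $M^{2n+1}$, $n\ge2$, be an Einstein contact metric manifold which satisfies \eqref{eq:mu} and is not K-contact. Then
\[
 -2(n-1)\le\mu\le2 .
\]
If $\mu=-2(n-1)$, then:
\begin{enumerate}
\item $N$, regarded as a trilinear form, vanishes whenever one of its arguments lies in the image of $h$;
\item the eigenvalues of $h$ and their multiplicities are constant;
\item $h$ is not invertible on $\ker\eta$.
\end{enumerate}
\end{theorem}

The new ingredient is a frequency analysis of $N$. Equation \eqref{eq:mu} can be integrated along the Reeb flow, and $N$ turns out to be a finite sum of oscillations along each orbit. No frequency has the sign opposite to that of $2-\mu$. On the other hand, the Einstein equation prescribes a weighted sum of the frequencies, which is a positive multiple of $\mu+2(n-1)$. This gives the bounds on $\mu$. At the endpoint $\mu=-2(n-1)$ only the frequency zero survives, and this confines $N$ to the kernel of $h$. Once $N$ and $h$ are separated in this way, the method of \cite{CM} applies, although the CR structure need not be integrable. It gives (2), (3) and an identity which cannot hold on a compact manifold.

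In dimension $5$ the sign restriction can be removed, and another variational condition can be treated. Vergara-D\'iaz and Wood \cite[Theorem 2.2]{VW} proved that, when $\xi$ is an eigenvector of the Ricci operator, a contact metric structure is a harmonic almost contact structure if and only if its $*$-Ricci tensor is symmetric.

\begin{theorem}\label{thm:five}
Let $M$ be an Einstein contact metric $5$-manifold. If \eqref{eq:mu} holds with $\mu\ne2$, or if the $*$-Ricci tensor is symmetric, then $M$ is K-contact or CR-integrable. If $M$ is compact, and the structure is harmonic or critical for $\FF_{c_1,c_2}$ with any real $(c_1,c_2)\neq(0,0)$, then it is Sasakian.
\end{theorem}

In higher dimensions there is no such local alternative. Thus Theorem~\ref{thm:main} cannot be reduced to the two known cases by a local argument.

\begin{theorem}\label{thm:examples}
For each $n\ge3$ there is a noncompact contact metric manifold of dimension $2n+1$ with $\Ric_g=2(n-1)g$ which satisfies the Euler--Lagrange equation of $\FF_{1,0}$ and is neither K-contact nor CR-integrable.
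\end{theorem}

We do not settle the question of \cite{ADM} for arbitrary Einstein contact metrics. Section~\ref{sec:remarks} records what our results imply for a possible counterexample.

\bigskip

Manifolds are smooth and connected, and have no boundary.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{Blair}. Put $\HH=\ker\eta$, $J=-\phi$ and $\tau=Jh$. The endomorphism $\tau$ is symmetric and anticommutes with $J$, and
\[
 \nabla\xi=J+\tau,\qquad \nabla_\xi J=0 .
\]
A \emph{unitary coframe} consists of local complex $1$-forms $\theta^1,\dots,\theta^n$ such that
\[
 \theta^\alpha(\xi)=0,\qquad \theta^\alpha\circ J=i\theta^\alpha,\qquad
 \dd\eta=i\,\theta^\alpha\wedge\bar\theta^\alpha .
\]
Repeated indices are summed unless otherwise stated. The frame dual to $(\eta,\theta^\alpha,\bar\theta^\alpha)$ is denoted by $(\xi,Z_\alpha,\bar Z_\alpha)$. Thus $g(Z_\alpha,\bar Z_\beta)=\frac12\delta_{\alpha\beta}$.

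There is a unique skew-Hermitian matrix of $1$-forms $\omega^\alpha_\beta$ with
\begin{equation}\label{eq:structure}
 \dd\theta^\alpha+\omega^\alpha_\beta\wedge\theta^\beta=\Theta^\alpha
 :=A_{\alpha\beta}\,\eta\wedge\bar\theta^\beta
 +\tfrac12N_{\alpha\beta\gamma}\,\bar\theta^\beta\wedge\bar\theta^\gamma,
\end{equation}
where
\begin{equation}\label{eq:symmetries}
 A_{\alpha\beta}=A_{\beta\alpha},\qquad
 N_{\alpha\beta\gamma}=-N_{\alpha\gamma\beta},\qquad
 N_{\alpha\beta\gamma}+N_{\beta\gamma\alpha}+N_{\gamma\alpha\beta}=0 .
\end{equation}
Indeed, $\omega$ is determined by requiring it to absorb the terms $\theta\wedge\bar\theta$ of $\dd\theta^\alpha$ and the skew-Hermitian part of the terms $\eta\wedge\theta$. The identity $\dd^2\eta=0$ then removes the remaining terms containing some $\theta^\beta$, and gives \eqref{eq:symmetries}.

The forms $\omega^\alpha_\beta$ define a connection $D$ preserving $g$, $J$ and $\xi$. When $N=0$ it is the Tanaka--Webster connection. We have $\theta^\alpha\circ\tau=A_{\alpha\beta}\bar\theta^\beta$ and
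\begin{equation}\label{eq:N-bracket}
 N_{\alpha\beta\gamma}=-\theta^\alpha([\bar Z_\beta,\bar Z_\gamma])
 =i\,\dd\eta([\bar Z_\beta,\bar Z_\gamma],\bar Z_\alpha),
\end{equation}
so $N$ is the Nijenhuis tensor, up to a constant factor. For horizontal $X$,
\begin{equation}\label{eq:Lie}
 [\xi,X]=D_\xi X-\tau X .
\end{equation}
Every index of $A$ and $N$ transforms like that of $\theta^\alpha$. Covariant derivatives are written after a comma; for example,
\[
 DA_{\alpha\beta}=\dd A_{\alpha\beta}+\omega^\alpha_\gamma A_{\gamma\beta}+\omega^\beta_\gamma A_{\alpha\gamma}
 =A_{\alpha\beta,\gamma}\theta^\gamma+A_{\alpha\beta,\bar\gamma}\bar\theta^\gamma+A_{\alpha\beta,0}\,\eta .
\]
We use the Hermitian products $\langle A,A'\rangle=A_{\alpha\beta}\bar A'_{\alpha\beta}$ and $\langle N,N'\rangle=\frac12N_{\alpha\beta\gamma}\bar N'_{\alpha\beta\gamma}$. In \eqref{eq:energy} we take $\norm N^2=\langle N,N\rangle$ and $\norm h^2=\tr h^2=2|A|^2$; other normalizations only rescale $c_1$ and $c_2$. Finally, set
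\begin{equation}\label{eq:definitions}
 H_{\alpha\beta}=A_{\alpha\gamma}\bar A_{\gamma\beta},\qquad
 V_\alpha=N_{\beta\alpha\gamma}\bar A_{\beta\gamma},\qquad
 \sigma_{\alpha\beta}=\tfrac12(N_{\alpha\beta\gamma,\gamma}+N_{\beta\alpha\gamma,\gamma}).
\end{equation}

Let $\Omega=\dd\omega+\omega\wedge\omega$, and put
\[
 R_{\alpha\beta\gamma\delta}=\Omega^\alpha_\beta(Z_\gamma,\bar Z_\delta),\qquad
 W_{\alpha\beta\gamma}=\Omega^\alpha_\beta(\xi,\bar Z_\gamma).
\]
As $\Omega$ is skew-Hermitian, $\bar R_{\alpha\beta\gamma\delta}=R_{\beta\alpha\delta\gamma}$ and $\Omega^\alpha_\beta(\xi,Z_\gamma)=-\bar W_{\beta\alpha\gamma}$. The Ricci form $\rho=i\,\Omega^\alpha_\alpha$ is real and closed.

\begin{lemma}\label{lem:bianchi}
On every contact metric manifold,
\begin{align}
 R_{\alpha\beta\gamma\delta}-R_{\alpha\gamma\beta\delta}&=N_{\alpha\eps\delta}\bar N_{\eps\beta\gamma},\label{eq:b1}\\
 \Omega^\alpha_\beta(\bar Z_\gamma,\bar Z_\delta)&=N_{\alpha\gamma\delta,\beta}+i(\delta_{\beta\gamma}A_{\alpha\delta}-\delta_{\beta\delta}A_{\alpha\gamma}),\label{eq:b2}\\
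 W_{\alpha\beta\gamma}&=A_{\alpha\gamma,\beta}-N_{\alpha\eps\gamma}\bar A_{\eps\beta},\label{eq:b3}\\
 N_{\alpha\beta\gamma,0}&=A_{\alpha\gamma,\bar\beta}-A_{\alpha\beta,\bar\gamma},\label{eq:b4}\\
 V_{\alpha,\alpha}&=\langle N,D_\xi N\rangle-\langle\sigma,A\rangle.\label{eq:divV}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:structure} gives
\begin{align*}
 \Omega^\alpha_\beta\wedge\theta^\beta={}&DA_{\alpha\beta}\wedge\eta\wedge\bar\theta^\beta
 +A_{\alpha\beta}(\dd\eta\wedge\bar\theta^\beta-\eta\wedge\bar\Theta^\beta)\\
 &+\tfrac12DN_{\alpha\beta\gamma}\wedge\bar\theta^\beta\wedge\bar\theta^\gamma
 +N_{\alpha\beta\gamma}\bar\Theta^\beta\wedge\bar\theta^\gamma .
\end{align*}
Evaluation on $(Z_\beta,Z_\gamma,\bar Z_\delta)$, $(Z_\beta,\bar Z_\gamma,\bar Z_\delta)$, $(\xi,Z_\beta,\bar Z_\gamma)$ and $(\xi,\bar Z_\beta,\bar Z_\gamma)$ yields \eqref{eq:b1}--\eqref{eq:b4}, in this order. Next,
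\[
 V_{\alpha,\alpha}=N_{\beta\alpha\gamma,\alpha}\bar A_{\beta\gamma}+N_{\beta\alpha\gamma}\overline{A_{\beta\gamma,\bar\alpha}} .
\]
The first summand is $-\langle\sigma,A\rangle$. The second is $\langle N,D_\xi N\rangle$, by \eqref{eq:b4} and skew-symmetry in $\alpha,\gamma$.
\end{proof}

To compare $D$ with $\nabla$, introduce the $1$-forms
\[
 u^\alpha=i\theta^\alpha+A_{\alpha\beta}\bar\theta^\beta,\qquad
 v_{\alpha\beta}=-N_{\gamma\alpha\beta}\bar\theta^\gamma .
\]
Then
\begin{equation}\label{eq:LC}
 \nabla Z_\beta=(\omega^\alpha_\beta+i\delta_{\alpha\beta}\eta)Z_\alpha+\bar v_{\alpha\beta}\bar Z_\alpha-\tfrac12\bar u^\beta\xi,
 \qquad \nabla\xi=u^\alpha Z_\alpha+\bar u^\alpha\bar Z_\alpha .
\end{equation}
In fact these formulas define a metric connection, which is torsion-free by \eqref{eq:structure} and \eqref{eq:symmetries}. In particular, $D_\xi=\nabla_\xi-J$ on $\HH$, and
\begin{equation}\label{eq:divergence}
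 \divg\xi=0,\qquad \divg(X_\alpha Z_\alpha)=X_{\alpha,\alpha}.
\end{equation}

\begin{lemma}\label{lem:einstein}
Suppose that $\Ric_g=\lambda g$, and put $\Lambda=\frac12(\lambda+2)$. Then
\begin{gather}
 |A|^2=n+1-\Lambda,\label{eq:e1}\\
 A_{\alpha\beta,\beta}=V_\alpha,\label{eq:e2}\\
 D_\xi A+2niA=4\sigma,\label{eq:e3}\\
 \rho(Z_\alpha,\bar Z_\gamma)=i\bigl(\Lambda\delta_{\alpha\gamma}+2\bar N_{\eps\alpha\beta}N_{\beta\gamma\eps}\bigr),
 \qquad \rho(\xi,\bar Z_\alpha)=2iV_\alpha.\label{eq:e4}
\end{gather}
In particular, $|A|$ is constant.
\end{lemma}

\begin{proof}
Equation \eqref{eq:e1} is the standard identity $\Ric_g(\xi,\xi)=2n-\norm h^2$. By \eqref{eq:LC}, the curvature matrix of $\nabla$ has the entries
\begin{align}
 F^\alpha_\beta&=\Omega^\alpha_\beta+i\delta_{\alpha\beta}\dd\eta+v_{\alpha\eps}\wedge\bar v_{\eps\beta}-\tfrac12u^\alpha\wedge\bar u^\beta,\label{eq:F}\\
 F^\alpha_{\bar\beta}&=-DN_{\eps\alpha\beta}\wedge\bar\theta^\eps-N_{\eps\alpha\beta}\bar\Theta^\eps+2i\eta\wedge v_{\alpha\beta}-\tfrac12u^\alpha\wedge u^\beta,\notag\\
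 F^\alpha_0&=i\Theta^\alpha+DA_{\alpha\beta}\wedge\bar\theta^\beta+A_{\alpha\beta}\bar\Theta^\beta+i\eta\wedge u^\alpha+v_{\alpha\beta}\wedge\bar u^\beta.\notag
\end{align}
The Einstein condition implies
\[
 2F^\alpha_\beta(X,\bar Z_\beta)+2F^\alpha_{\bar\beta}(X,Z_\beta)+F^\alpha_0(X,\xi)=\lambda\,\theta^\alpha(X).
\]
Using \eqref{eq:b2} and \eqref{eq:b3}, the three summands are as follows.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
$X$ & $2F^\alpha_\beta(X,\bar Z_\beta)$ & $2F^\alpha_{\bar\beta}(X,Z_\beta)$ & $F^\alpha_0(X,\xi)$\\
\midrule
$\xi$ & $2A_{\alpha\beta,\beta}$ & $-2V_\alpha$ & $0$\\[4pt]
$\bar Z_\gamma$ & $2N_{\alpha\gamma\beta,\beta}-i(n-1)A_{\alpha\gamma}$ & $2N_{\gamma\alpha\beta,\beta}-i(n-1)A_{\alpha\gamma}$ & $-A_{\alpha\gamma,0}-2iA_{\alpha\gamma}$\\[4pt]
$Z_\gamma$ & $2R_{\alpha\beta\gamma\beta}-2N_{\beta\alpha\eps}\bar N_{\gamma\eps\beta}$ & $-2N_{\eps\alpha\beta}\bar N_{\eps\gamma\beta}+(n-1)\delta_{\alpha\gamma}$ & $\delta_{\alpha\gamma}-H_{\alpha\gamma}$\\
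 & $\quad-(n+2)\delta_{\alpha\gamma}+H_{\alpha\gamma}$ & & \\
\bottomrule
\end{tabular}
\end{center}
The first two rows give \eqref{eq:e2} and \eqref{eq:e3}. The third gives
\[
 R_{\alpha\beta\gamma\beta}=\Lambda\delta_{\alpha\gamma}+N_{\beta\alpha\eps}\bar N_{\gamma\eps\beta}+N_{\eps\alpha\beta}\bar N_{\eps\gamma\beta}.
\]
By \eqref{eq:b1}, the conjugate of the left-hand side is $R_{\beta\alpha\beta\gamma}=R_{\beta\beta\alpha\gamma}+N_{\beta\eps\gamma}\bar N_{\eps\alpha\beta}$. Hence, by \eqref{eq:symmetries},
\[
 R_{\beta\beta\alpha\gamma}
 =\Lambda\delta_{\alpha\gamma}+\bar N_{\eps\alpha\beta}(N_{\gamma\beta\eps}+N_{\eps\gamma\beta}-N_{\beta\eps\gamma})
 =\Lambda\delta_{\alpha\gamma}+2\bar N_{\eps\alpha\beta}N_{\beta\gamma\eps}.
\]
Finally, \eqref{eq:b3} gives $W_{\beta\beta\alpha}=A_{\alpha\beta,\beta}+V_\alpha=2V_\alpha$. This proves \eqref{eq:e4}.
\end{proof}

Since $D_\xi\tau=J\nabla_\xi h-2J\tau$, condition \eqref{eq:mu} is equivalent to $D_\xi\tau=-mJ\tau$, that is, to
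\begin{equation}\label{eq:m}
 D_\xi A=-imA,\qquad m=2-\mu .
\end{equation}

\begin{lemma}\label{lem:EL}
The Euler--Lagrange equation of $\FF_{c_1,c_2}$ is
\begin{equation}\label{eq:EL}
 c_1\sigma=2c_2D_\xi A .
\end{equation}
Let $g$ be an Einstein solution with $A\neq0$ and $(c_1,c_2)\ne(0,0)$. Then $c_1\ne8c_2$, and \eqref{eq:m} holds with
\[
 m=\frac{2nc_1}{c_1-8c_2}.
\]
In particular, if $c_1,c_2\ge0$, then $m\le0$ or $m\ge2n$.
\end{lemma}

\begin{proof}
Variations of the associated metric are given by $\dot\theta^\alpha=S_{\alpha\beta}\bar\theta^\beta$, with $S$ an arbitrary symmetric tensor. They do not change the volume form. Differentiate \eqref{eq:structure} along the variation and discard all terms containing some $\theta^\beta$. This gives
\[
 \dot A_{\alpha\beta}=S_{\alpha\beta,0},\qquad
 \dot N_{\alpha\beta\gamma}=S_{\alpha\gamma,\bar\beta}-S_{\alpha\beta,\bar\gamma}.
\]
Integrating by parts with \eqref{eq:divergence}, we find
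\[
 \dot\FF_{c_1,c_2}=2\operatorname{Re}\int_M\langle S,\,c_1\sigma-2c_2D_\xi A\rangle\,\dd\mathrm{vol}_g ,
\]
which proves \eqref{eq:EL}. Together with \eqref{eq:e3}, it yields $(c_1-8c_2)D_\xi A=-2nic_1A$, and the other assertions follow.
\end{proof}

\section{Frequencies of the Nijenhuis tensor}\label{sec:frequencies}

In this section $M$ is an Einstein contact metric manifold with $A\ne0$ which satisfies \eqref{eq:m} for a real constant $m$. Put
\[
 B_{\alpha\beta\gamma}=A_{\alpha\beta,\bar\gamma},\qquad C_{\alpha\beta\gamma}=A_{\alpha\beta,\gamma}.
\]
Evaluate the Ricci identity $D^2A_{\alpha\beta}=\Omega^\alpha_\delta A_{\delta\beta}+\Omega^\beta_\delta A_{\alpha\delta}$ on $(\xi,\bar Z_\gamma)$ and on $(\xi,Z_\gamma)$. By \eqref{eq:structure} and \eqref{eq:m}, the result is
\begin{align}
 B_{\alpha\beta\gamma,0}&=-imB_{\alpha\beta\gamma}-C_{\alpha\beta\delta}A_{\delta\gamma}+W_{\alpha\delta\gamma}A_{\delta\beta}+W_{\beta\delta\gamma}A_{\alpha\delta},\label{eq:Bdot}\\
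 C_{\alpha\beta\gamma,0}&=-imC_{\alpha\beta\gamma}-B_{\alpha\beta\delta}\bar A_{\delta\gamma}-\bar W_{\delta\alpha\gamma}A_{\delta\beta}-\bar W_{\delta\beta\gamma}A_{\alpha\delta}.\label{eq:Cdot}
\end{align}

\begin{lemma}\label{lem:V}
If $m\ne0$, then $V=0$ and
\begin{equation}\label{eq:current}
 \langle N,D_\xi N\rangle=\frac i4(2n-m)|A|^2 .
\end{equation}
In particular, $\norm N$ is constant along each Reeb orbit.
\end{lemma}

\begin{proof}
Contract \eqref{eq:Cdot} over $\beta$ and $\gamma$. By \eqref{eq:e2} and \eqref{eq:b3},
\[
 C_{\alpha\beta\beta}=V_\alpha,\qquad \bar W_{\delta\beta\beta}=\bar V_\delta,\qquad
 \bar W_{\delta\alpha\beta}A_{\delta\beta}=\bar C_{\delta\beta\alpha}A_{\delta\beta}-\bar V_\eps A_{\eps\alpha}.
\]
The two terms containing $\bar V$ cancel. Moreover, $B_{\alpha\beta\delta}=B_{\beta\delta\alpha}-N_{\beta\alpha\delta,0}$ by \eqref{eq:b4}. Therefore
\[
 V_{\alpha,0}=-imV_\alpha+N_{\beta\alpha\delta,0}\bar A_{\beta\delta}
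 -\bigl(B_{\beta\delta\alpha}\bar A_{\beta\delta}+A_{\beta\delta}\bar C_{\beta\delta\alpha}\bigr).
\]
The bracket equals $\bar Z_\alpha|A|^2=0$. On the other hand, differentiating the definition of $V$ gives
\[
 V_{\alpha,0}=imV_\alpha+N_{\beta\alpha\delta,0}\bar A_{\beta\delta}.
\]
Hence $mV=0$. By \eqref{eq:e3} we have $\sigma=\frac i4(2n-m)A$, so \eqref{eq:current} follows from \eqref{eq:divV}. Its real part is $\xi(\norm N^2)=0$.
\end{proof}

An \emph{exponential polynomial} is a finite sum $\sum_\kappa P_\kappa(t)e^{\kappa t}$ with distinct complex exponents $\kappa$ and vector-valued polynomials $P_\kappa$. This expression is unique. If the sum is bounded on $\R$, then every $\kappa$ which occurs is purely imaginary and every $P_\kappa$ is constant.

Consider the endomorphism
\[
 Y=\tau+\frac m2J
\]
of $\HH$. Since $\tau$ and $J$ anticommute,
\begin{equation}\label{eq:Ysquare}
 Y^2=\tau^2-\frac{m^2}4\Id .
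\end{equation}
Thus each eigenvalue $\kappa$ of $\pm Y$ is real or purely imaginary, and $|\operatorname{Im}\kappa|\le|m|/2$.

\begin{lemma}\label{lem:flow}
Let $\varphi_t$ be the local Reeb flow, and let $Z_\alpha$ be a unitary frame near $x\in M$. Denote by $N(t)$ the components of $N$ at $\varphi_t(x)$ in the frame obtained from $Z_\alpha(x)$ by $D$-parallel transport. Then
\begin{equation}\label{eq:Nt}
 N_{\alpha\beta\gamma}(t)=i\,e^{-3imt/2}\,
 \dd\eta_x\bigl([e^{-tY}\bar Z_\beta,e^{-tY}\bar Z_\gamma],e^{-tY}\bar Z_\alpha\bigr).
\end{equation}
This is an exponential polynomial, whose exponents have the form
\begin{equation}\label{eq:exponents}
 -\frac{3im}2+\kappa_1+\kappa_2+\kappa_3,\qquad \kappa_j\in\operatorname{spec}(-Y_x).
\end{equation}
\end{lemma}

\begin{proof}
Trivialize $\HH$ along any orbit by parallel transport. Then $J$ is constant, and \eqref{eq:m} gives $\tau(t)=e^{-tmJ/2}\tau(0)e^{tmJ/2}$. By \eqref{eq:Lie}, the differential $\Phi(t)$ of the flow solves $\dot\Phi=\tau(t)\Phi$. Hence
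\[
 \Phi(t)=e^{-tmJ/2}e^{tY},
\]
where $Y$ is evaluated at the initial point. In other words, parallel transport along the orbits is $(\varphi_t)_*\circ e^{-tY}e^{tmJ/2}$. It takes $\bar Z_\alpha$ to
\[
 e^{-imt/2}\,(\varphi_t)_*\bigl(e^{-tY}\bar Z_\alpha\bigr).
\]
For fixed $t$, these vector fields are the conjugates of a unitary frame near $\varphi_t(x)$. We substitute them in \eqref{eq:N-bracket}. As $\varphi_t$ preserves $\dd\eta$ and Lie brackets, we obtain \eqref{eq:Nt}.

The right-hand side of \eqref{eq:Nt} is trilinear in the $1$-jets at $x$ of the three vector fields. Write
\[
 e^{-tY}=\frac1{2\pi i}\oint e^{tz}(z+Y)^{-1}\dd z
\]
and differentiate under the integral sign. By the residue theorem, the $1$-jet of $e^{-tY}$ at $x$ is an exponential polynomial with exponents in $\operatorname{spec}(-Y_x)$. This proves \eqref{eq:exponents}.
\end{proof}

\begin{proposition}\label{prop:frequencies}
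One has $0\le m\le2n$. If $M$ is compact, then $m\neq0$. If $m=2n$, then $D_\xi N=0$, and $N$ vanishes whenever one of its arguments lies in the image of $\tau$.
\end{proposition}

\begin{proof}
Assume first that $m\ne0$. By Lemma~\ref{lem:V}, the functions $\norm{N(t)}^2$ and $\langle N(t),\dot N(t)\rangle$ are constant for small $t$. Formula \eqref{eq:Nt} extends $N(t)$ analytically to all of $\R$, even if the Reeb field is incomplete, and the two functions remain constant. Thus $N(t)$ is bounded on $\R$, so that
\[
 N(t)=\sum_fN_f\,e^{-ift}
\]
with constant coefficients $N_f$ and distinct real frequencies $f$. By \eqref{eq:exponents} and the bound $|\operatorname{Im}\kappa_j|\le|m|/2$, every $f$ lies in the closed interval with endpoints $0$ and $3m$. Taking the mean value of \eqref{eq:current} over $t\in\R$, we get
\begin{equation}\label{eq:sumrule}
 \sum_ff\,\norm{N_f}^2=\frac14(2n-m)|A|^2 .
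\end{equation}
Since $mf\ge0$ for every $f$, it follows that $m(2n-m)\ge0$. Hence $0<m\le2n$.

Let $m=2n$. All the summands in \eqref{eq:sumrule} are nonnegative, so $N_f=0$ for $f\ne0$. Thus $N(t)$ is constant, and $D_\xi N=0$. Now take $x$ in the dense open set where the rank of $\tau$ is locally constant. Near $x$ the image of $\tau$ is a smooth subbundle, invariant under $J$ and $Y$, and we choose the frame adapted to it. By \eqref{eq:Ysquare}, the eigenvalues of $Y$ on this subbundle satisfy the strict inequality $|\operatorname{Im}\kappa|<n$. Suppose that one of the three indices in \eqref{eq:Nt} belongs to the subbundle. Then the corresponding $\kappa_j$ satisfies the strict inequality, and all the exponents of $N_{\alpha\beta\gamma}(t)$ have negative imaginary part. Being constant, this component is zero. Equivalently, the contraction of $\bar A$ with any one index of $N$ is zero. By continuity this holds on all of $M$.

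Finally, suppose that $M$ is compact and $m=0$. Then $Y=\tau$, so the exponents \eqref{eq:exponents} are real. By compactness $N(t)$ is bounded on $\R$, hence constant. Therefore $D_\xi N=0$, and \eqref{eq:divV} and \eqref{eq:e3} give
\[
 \divg(V_\alpha Z_\alpha)=-\frac{in}2|A|^2 .
\]
This nonzero constant cannot be a divergence on a compact manifold.
\end{proof}

\section{Spectrum and vanishing of the torsion}\label{sec:vanishing}

We keep the assumptions of Section~\ref{sec:frequencies}, with $n\geq2$ and $m=2n$. By Proposition~\ref{prop:frequencies}, the Nijenhuis tensor disappears from \eqref{eq:b3} and \eqref{eq:b4}. With Lemma~\ref{lem:V} and \eqref{eq:e2}, this gives
\begin{equation}\label{eq:reduced}
 B\ \text{is totally symmetric},\qquad W_{\alpha\beta\gamma}=C_{\alpha\gamma\beta},\qquad C_{\alpha\beta\beta}=0 .
\end{equation}
These are the identities which hold in the integrable case, and this section follows the plan of \cite[Sections 3 and 4]{CM}. We give the proofs, because $N$ may be nonzero and enters the curvature. In the last step we weight the vector field by $A$, where \cite{CM} uses its inverse; this shortens the computation.

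At any given point there is a unitary frame in which $A=\operatorname{diag}(h_1,\dots,h_n)$ with $h_\alpha\ge0$. The eigenvalues of $h$ on $\HH$ are then $\pm h_\alpha$. In formulas involving the numbers $h_\alpha$, all sums are written explicitly.

\begin{lemma}\label{lem:spectrum}
The tensor $T_{\alpha\beta\gamma}=C_{\alpha\beta\delta}A_{\delta\gamma}$ is totally symmetric. The eigenvalues of $h$, counted with multiplicity, are constant.
\end{lemma}

\begin{proof}
By \eqref{eq:reduced}, equation \eqref{eq:Bdot} reads
\[
 B_{\alpha\beta\gamma,0}+2niB_{\alpha\beta\gamma}=-T_{\alpha\beta\gamma}+T_{\alpha\gamma\beta}+T_{\beta\gamma\alpha}.
\]
The left-hand side and the last term are symmetric in $\beta,\gamma$. Hence so is $T_{\alpha\beta\gamma}$, and $T$ is totally symmetric.

At a point where $A$ is diagonal, \eqref{eq:Cdot} gives
\[
 T_{\alpha\beta\gamma,0}+4niT_{\alpha\beta\gamma}
 =-h_\gamma^2B_{\alpha\beta\gamma}-h_\beta h_\gamma\bar C_{\beta\gamma\alpha}-h_\alpha h_\gamma\bar C_{\alpha\gamma\beta}.
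\]
Symmetry in $\beta,\gamma$ now implies
\[
 (h_\gamma^2-h_\beta^2)B_{\alpha\beta\gamma}=h_\alpha\bigl(h_\beta\bar C_{\alpha\beta\gamma}-h_\gamma\bar C_{\alpha\gamma\beta}\bigr).
\]
Take $\beta=\alpha$. The symmetry of $T$ gives
\begin{equation}\label{eq:Tdiag}
 h_\alpha C_{\alpha\gamma\alpha}=h_\gamma C_{\alpha\alpha\gamma},
\end{equation}
and so $(h_\gamma^2-h_\alpha^2)(B_{\alpha\alpha\gamma}+\bar C_{\alpha\alpha\gamma})=0$. Thus
\[
 H_{\alpha\alpha,\bar\gamma}=h_\alpha(B_{\alpha\alpha\gamma}+\bar C_{\alpha\alpha\gamma})
\]
vanishes unless $h_\alpha=h_\gamma$. For every integer $l\ge1$ it follows that
\[
 \bar Z_\gamma(\tr H^l)=l\sum_\alpha h_\alpha^{2l-2}H_{\alpha\alpha,\bar\gamma}
 =l\,h_\gamma^{2l-2}\,\bar Z_\gamma|A|^2=0 .
\]
Also $D_\xi H=0$ by \eqref{eq:m}. The real functions $\tr H^l$ are therefore constant, and so is the characteristic polynomial of $H$.
\end{proof}

\begin{proposition}\label{prop:fullrank}
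The matrix $A$ is nowhere invertible.
\end{proposition}

\begin{proof}
Otherwise it is invertible everywhere by Lemma~\ref{lem:spectrum}, and $N=0$ by Proposition~\ref{prop:frequencies}. Consider the $1$-form
\[
 \chi=\tr(A^{-1}DA)=\dd\log\det A+2\omega^\alpha_\alpha .
\]
It is purely imaginary, because $|\det A|$ is constant. By \eqref{eq:Tdiag} and \eqref{eq:reduced},
\[
 \chi(Z_\gamma)=\sum_\alpha h_\alpha^{-1}C_{\alpha\alpha\gamma}=h_\gamma^{-1}\sum_\alpha C_{\gamma\alpha\alpha}=0,
\]
and $\chi(\xi)=-2n^2i$ by \eqref{eq:m}. Hence $\chi=-2n^2i\,\eta$ and $\rho=\frac i2\dd\chi=n^2\dd\eta$. Comparison with \eqref{eq:e4} gives $\Lambda=n^2$. But \eqref{eq:e1} gives $\Lambda\le n+1<n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Recall that $\mu=2-m$. The bounds on $\mu$ and assertion (1) are in Proposition~\ref{prop:frequencies}. Assertions (2) and (3) are Lemma~\ref{lem:spectrum} and Proposition~\ref{prop:fullrank}.
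\end{proof}

We now have a smooth orthogonal splitting $\HH^{1,0}=\EE\oplus\KK$, where $\EE$ corresponds to the image of $\tau$ and $\KK$ to its kernel. The rank $k$ of $\KK$ is positive. We use adapted frames, with indices $a,b,c$ for $\EE$ and $p,q,s$ for $\KK$. A semicolon denotes covariant differentiation with the block-diagonal connection $(\omega^a_b,\omega^p_q)$. Define $L_a\in\operatorname{End}(\KK)$ by
\[
 (L_a)^p_q=\omega^p_a(Z_q).
\]
These are the components of a global tensor $\EE\to\operatorname{End}(\KK)$.

\begin{lemma}\label{lem:L}
One has
\begin{align}
 L_{a;b}+L_aL_b&=-i\bar A_{ab}\Id,\label{eq:riccati}\\
 L_{a;0}&=-\bar A_{ab}L_b^*,\label{eq:Ldot}\\
 A_{ab;a}+A_{ab}\tr L_a&=0.\label{eq:Adiv}
\end{align}
\end{lemma}

\begin{proof}
Since $A_{p\alpha}=0$, we have $DA_{pq}=0$ and $DA_{pa}=\omega^p_bA_{ba}$. The block $(A_{ab})$ is invertible. By \eqref{eq:m} and the symmetry of $B$ and $T$,
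\[
 A_{pa,0}=0,\qquad B_{paq}=B_{pqa}=0,\qquad C_{pac}A_{cb}=T_{pab}=T_{abp}=0 .
\]
Therefore $\omega^p_a$ vanishes on $\xi$, $\bar Z_q$ and $Z_c$, so that
\[
 \omega^p_a=(L_a)^p_s\,\theta^s+G^p_{ab}\,\bar\theta^b
\]
for some functions $G^p_{ab}$. The form $\Omega^p_a$ is the covariant exterior derivative of $\omega^p_a$ for the block-diagonal connection. By \eqref{eq:structure}, the corresponding derivatives of $\theta^s$ and $\bar\theta^b$ are
\[
 -\omega^s_c\wedge\theta^c+\Theta^s
 \qquad\text{and}\qquad
 -\bar\omega^b_s\wedge\bar\theta^s+\bar A_{bc}\,\eta\wedge\theta^c .
\]
In the second one we used $N_{b\beta\gamma}=0$. It follows that
\begin{equation}\label{eq:OmegaL}
 \Omega^p_a(Z_b,Z_q)=(L_{a;b}+L_aL_b)^p_q,\qquad
 \Omega^p_a(\xi,Z_q)=(L_{a;0})^p_q .
\end{equation}

Only the components $N_{pqs}$ of $N$ can be nonzero. Hence a component of $DN$ with two indices in $\EE$ is zero, and in particular $N_{abq,p}=0$. By \eqref{eq:b2},
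\[
 \Omega^p_a(Z_b,Z_q)=-\overline{\Omega^a_p(\bar Z_b,\bar Z_q)}=-i\delta_{pq}\bar A_{ab}.
\]
By \eqref{eq:reduced},
\[
 \Omega^p_a(\xi,Z_q)=-\bar W_{apq}=-\bar C_{qap}=-\bar A_{ab}\overline{(L_b)^q_p}.
\]
Comparing with \eqref{eq:OmegaL} proves \eqref{eq:riccati} and \eqref{eq:Ldot}. Equation \eqref{eq:Adiv} is the identity $C_{baa}+C_{bpp}=0$.
\end{proof}

\begin{proposition}\label{prop:noncompact}
Under the assumptions of this section, $M$ is not compact.
\end{proposition}

\begin{proof}
Define a global complex vector field and two global functions by
\[
 X=A_{ab}(\tr L_b)Z_a,\qquad P=A_{ab}\tr(L_aL_b),\qquad
 U=\sum_a\Bigl|\sum_bA_{ab}L_b\Bigr|^2\ge0,
\]
where the norm is the Hilbert--Schmidt norm. For a section $X_aZ_a$ of $\EE$, formula \eqref{eq:divergence} becomes $\divg(X_aZ_a)=X_{a;a}+X_a\tr L_a$. Thus \eqref{eq:Adiv} and \eqref{eq:riccati} give
\[
 \divg X=A_{ab}\tr L_{b;a}=-ik|A|^2-P .
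\]
From \eqref{eq:m} and \eqref{eq:Ldot} we get $\xi(P)=-2niP-2U$. Consequently,
\[
 \divg\Bigl(iX-\frac P{2n}\,\xi\Bigr)=k|A|^2+\frac Un>0 ,
\]
which is impossible on a compact manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A\ne0$. By Lemma~\ref{lem:EL}, equation \eqref{eq:m} holds with $m\le0$ or $m\ge2n$. Since $M$ is compact, Proposition~\ref{prop:frequencies} leaves only $m=2n$, and Proposition~\ref{prop:noncompact} excludes this value. Hence $h=0$. By \cite{BG} (see also \cite[Theorem 1.1]{ADM}), a compact Einstein K-contact manifold is Sasakian.
\end{proof}

\section{The five-dimensional case}\label{sec:five}

Let $\rho^*(X,Y)=\frac12\tr(JR^g(X,Y))$, so that $\rho^*=iF^\alpha_\alpha$. Up to a sign convention, the $*$-Ricci tensor is $\rho^*(\cdot,J\cdot)$. It is symmetric if and only if $\rho^*$ is horizontal and of type $(1,1)$. By \eqref{eq:F} and the symmetry of $A$, the difference $\rho^*-\rho$ always has these two properties. Hence the $*$-Ricci tensor is symmetric if and only if $\rho$ is horizontal and of type $(1,1)$.

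The proof below exploits the closedness of $\rho$ in a frame adapted to $N$, as is customary for almost K\"ahler $4$-manifolds (cf.\ \cite{AAD}).

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Suppose that $A\ne0$ and that $N\ne0$ at some point. Under either hypothesis of the first assertion we have $V=0$, by Lemma~\ref{lem:V} or by \eqref{eq:e4}. Near that point, choose a unitary coframe with
\[
 N_{112}=\nu\neq0,\qquad N_{212}=0 .
\]
Then $V_1=\nu\bar A_{12}$ and $V_2=-\nu\bar A_{11}$. Hence $A_{11}=A_{12}=0$ and $A_{22}\ne0$. Put $\psi=\omega^1_2$. We have $DA_{11}=0$ and $DA_{12}=A_{22}\psi$, so \eqref{eq:e2} with $\alpha=1$ gives $\psi(Z_2)=0$.

The structure equations are
\begin{align*}
 \dd\theta^1&=-\omega^1_1\wedge\theta^1-\psi\wedge\theta^2+\nu\,\bar\theta^1\wedge\bar\theta^2,\\
 \dd\theta^2&=\bar\psi\wedge\theta^1-\omega^2_2\wedge\theta^2+A_{22}\,\eta\wedge\bar\theta^2 .
\end{align*}
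By \eqref{eq:e4}, the closed form $\Psi=\rho-\Lambda\,\dd\eta$ can be written as
\[
 \Psi=2i|\nu|^2\theta^2\wedge\bar\theta^2+r\,\theta^1\wedge\theta^2+\bar r\,\bar\theta^1\wedge\bar\theta^2 .
\]
We claim that $r=0$. If the $*$-Ricci tensor is symmetric, this is clear. If \eqref{eq:m} holds, then $A_{12,0}=0$, so $\psi(\xi)=0$. The coefficient of $\eta\wedge\theta^1\wedge\bar\theta^2$ in $\dd\Psi$ is $2i|\nu|^2\bar\psi(\xi)+rA_{22}$, and the claim follows.

With $r=0$, the coefficient of $\theta^1\wedge\theta^2\wedge\bar\theta^1$ in $\dd\Psi$ is $2i|\nu|^2\psi(Z_1)$. So $\psi(Z_1)=0$ as well, and $\omega^2_1=-\bar\psi$ vanishes on $\bar Z_1$ and $\bar Z_2$. Therefore
\[
 \Omega^2_1(\bar Z_1,\bar Z_2)=-\omega^2_1([\bar Z_1,\bar Z_2])=\nu\,\omega^2_1(Z_1)=N_{212,1}.
\]
But \eqref{eq:b2} gives $\Omega^2_1(\bar Z_1,\bar Z_2)=N_{212,1}+iA_{22}$. This contradicts $A_{22}\ne0$ and proves the first assertion.

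Now let $M$ be compact, and suppose that $A\neq0$. A harmonic structure has symmetric $*$-Ricci tensor by \cite[Theorem 2.2]{VW}. A critical point of $\FF_{c_1,c_2}$ satisfies \eqref{eq:m} by Lemma~\ref{lem:EL}, with $m\ne0$ by Proposition~\ref{prop:frequencies}. In both cases $N=0$ by the first assertion. So one of $A$ and $N$ vanishes, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Nonintegrable examples}\label{sec:examples}

We modify the examples of \cite[Section 5]{CM}, which we first recall. Let $(g_0,\omega_0)$ be the flat K\"ahler structure on $\R^{2n-2}$, with $2\omega_0=\dd\vartheta_0$. On $\R^2\times\R\times\R^{2n-2}$, with coordinates $(p,q)$ and $t$ on the first two factors, these examples have the form
\begin{equation}\label{eq:example}
\begin{gathered}
 \eta=f^{-1}(\dd t+\vartheta_0+\zeta),\qquad
 g=\eta^2+\alpha^2+\beta^2+f^{-1}g_0,\\
 \alpha=\frac q{\sqrt2}\,\eta+\alpha_0,\qquad \beta=\frac p{\sqrt2}\,\eta+\beta_0 .
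\end{gathered}
\end{equation}
Here $f>0$ is an explicit function and $\zeta,\alpha_0,\beta_0$ are explicit $1$-forms on $\R^2$. It is shown in \cite{CM} that
\begin{equation}\label{eq:example-structure}
 \dd\eta=2\alpha\wedge\beta+2f^{-1}\omega_0,\qquad
 \xi=\partial_t+(nq-p)\partial_p+(q-np)\partial_q,
\end{equation}
and that the resulting contact metric structure is CR-integrable, with $\Ric_g=2(n-1)g$. Moreover,
\begin{equation}\label{eq:example-flow}
 \xi(f)=0,\qquad \Lie_\xi\alpha=\alpha-n\beta,\qquad \Lie_\xi\beta=n\alpha-\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Nurowski and Przanowski \cite{NP} constructed a Ricci-flat almost K\"ahler $4$-manifold whose almost complex structure is not integrable. Take a small ball around a point where its Nijenhuis tensor is nonzero, and let $(Q,g_Q,\omega_Q)$ be the product of this ball with flat $\R^{2n-6}$. Write $2\omega_Q=\dd\vartheta_Q$. On $\R^2\times\R\times Q$, define $\eta$ and $g$ by \eqref{eq:example}, with $(g_Q,\vartheta_Q)$ in place of $(g_0,\vartheta_0)$.

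Equations \eqref{eq:example-structure} and \eqref{eq:example-flow} involve $\vartheta_0$ only through $\dd\vartheta_0=2\omega_0$. They therefore remain true with $\omega_Q$ in place of $\omega_0$, and we have a contact metric structure.

To compute the Ricci tensor, complete the square in $\dd t$:
\[
 g=g_\Sigma+f^{-1}g_Q+w^2(\dd t+\vartheta_Q+\zeta')^2 .
\]
The metric $g_\Sigma$, the positive function $w$ and the $1$-form $\zeta'$ live on $\R^2$ and do not depend on $Q$. Thus $g$ is a Kaluza--Klein metric over the warped product $g_\Sigma+f^{-1}g_Q$, with fibre length $w$ and curvature form $2\omega_Q+\dd\zeta'$. By the formulas for Riemannian submersions and warped products \cite[Chapter 9]{Besse}, the factor $Q$ enters $\Ric_g$ only through $\Ric_{g_Q}$, the codifferential of $\omega_Q$, and algebraic expressions in $g_Q$ and $\omega_Q$. The first two are zero. In a unitary frame, the algebraic expressions are the same as for the flat factor. Hence $\Ric_g=2(n-1)g$, and $\norm h^2=2$ by \eqref{eq:e1}.

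By \eqref{eq:example-flow}, the tensors $\tau$ and $D_\xi\tau=\Lie_\xi\tau$ have the same components in the coframe $\alpha,\beta$ as in the integrable example, and no other components. Since $\sigma=0$ in that example, $D_\xi A=-2niA$ holds for both structures. By \eqref{eq:e3}, the new structure also has $\sigma=0$, which is the Euler--Lagrange equation of $\FF_{1,0}$.

Finally, lift $(0,1)$-vector fields of $Q$ to the common kernel of $\dd p$, $\dd q$ and $\dd t+\vartheta_Q$. The lifts are of type $(0,1)$, and their brackets project to the brackets on $Q$. By \eqref{eq:N-bracket} and \eqref{eq:example-structure}, the value of $N$ on these lifts is a nonzero multiple of the Nijenhuis tensor of $Q$. Hence $N\ne0$.
\end{proof}

In these examples $N$ is carried by $\ker h$, as Theorem~\ref{thm:local} requires.

\section{Final remarks}\label{sec:remarks}

Theorem~\ref{thm:main} can be restated as an alternative which holds for every compact Einstein contact metric.

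\begin{corollary}\label{cor:descent}
Let $(M^{2n+1},\eta,g)$, $n\ge2$, be a compact Einstein contact metric manifold. Either it is Sasakian, or there is a path of metrics associated with $\eta$, starting at $g$, along which both $\int_M\norm N^2$ and $\int_M\norm h^2$ have negative initial derivative.
\end{corollary}

\begin{proof}
The two differentials define a linear map from the space of variations to $\R^2$. If its image misses the open negative quadrant, then it is annihilated by a nonzero vector $(c_1,c_2)$ with $c_1,c_2\ge0$. In that case Theorem~\ref{thm:main} applies.
\end{proof}

There is also a formulation which involves only the derivative of $h$ along the Reeb field.

\begin{corollary}\label{cor:mu}
A compact Einstein contact metric manifold of dimension $2n+1\ge5$ satisfying $\nabla_\xi h=\mu h\phi$, with $\mu$ constant, is Sasakian if $\mu\notin(-2(n-1),2)$. In dimension $5$ it is Sasakian for every $\mu$.
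\end{corollary}

\begin{proof}
For $\mu$ outside the interval, Propositions~\ref{prop:frequencies} and~\ref{prop:noncompact} give $h=0$. For the remaining values in dimension $5$, Theorem~\ref{thm:five} gives $h=0$ or $N=0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For $n\ge3$, the interval $-2(n-1)<\mu<2$ corresponds to the functionals with $c_1c_2<0$. There the two sides of \eqref{eq:sumrule} have the same sign, and our argument does not decide whether non-Sasakian Einstein solutions exist.

\begin{remark}
The hypothesis $n\ge2$ cannot be omitted. The flat $3$-torus carries a non-Sasakian contact metric structure (see \cite{ADM}). Since $N=0$ in dimension $3$, this structure minimizes $\FF_{1,0}$. It has $m=2$ and $\Lambda=1$, in agreement with the identity $\Lambda=n^2$ in the proof of Proposition~\ref{prop:fullrank}.
\end{remark}

\end{document}
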